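\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem}{Product Problem}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bx}{\mathbin{\Box}}

\title{Box Products, Random Regular Graphs,\\ and Sidorenko's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is Sidorenko if random graphs asymptotically minimize its density among all hosts of a given edge density, and it is forcing if matching the random density implies quasi-randomness.
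We prove that the Cartesian product of a regular Sidorenko graph with an arbitrary Sidorenko graph is Sidorenko, and that it is forcing whenever both factors have an edge.
The same holds if the first factor merely has integer average degree or is tree-arrangeable.
For two arbitrary Sidorenko graphs, we obtain the conclusion after multiplying by one explicit third factor.
The proof transfers inequalities between homomorphism counts to an entropy functional by averaging over random regular graphs.
\end{abstract}

\section{Introduction}

Which bipartite graphs are least frequent in random hosts is a central question of extremal graph theory.
All graphs in this paper are finite and simple and have at least one vertex.
We denote the numbers of vertices and edges of $G$ by $v_G$ and $e_G$, and the number of homomorphisms from $G$ to a host graph $\Gamma$ by $\hom(G,\Gamma)$.
The corresponding density is $t(G,\Gamma)=\hom(G,\Gamma)/v_\Gamma^{v_G}$.
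The graph $G$ is \emph{Sidorenko} if
\begin{equation}\label{eq:sid}
    t(G,\Gamma)\ge t(K_2,\Gamma)^{e_G}\qquad\text{for every graph }\Gamma.
\end{equation}
Taking $\Gamma=K_2$ shows that such a graph is bipartite.
The graph $G$ is \emph{forcing} if, for every $p\in(0,1)$, every sequence of graphs $\Gamma_n$ of increasing order with $t(K_2,\Gamma_n)\to p$ and $t(G,\Gamma_n)\to p^{e_G}$ is \emph{quasi-random}, meaning that $t(F,\Gamma_n)\to p^{e_F}$ for all graphs $F$.
The basic example is $C_4$, by a theorem of Chung, Graham, and Wilson~\cite{CGW}.

The \emph{box product}, or Cartesian product, $G\bx H$ is the graph on $V_G\times V_H$ in which two pairs are adjacent if they agree in one coordinate and are adjacent in the other.
It has $e_Gv_H+v_Ge_H$ edges.
We study the following problem.

\begin{problem}
Is the box product of two Sidorenko graphs always Sidorenko? Is it forcing when both factors have an edge?
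\end{problem}

We answer both questions affirmatively when one of the factors is regular.
We first review what was known and then state our results.

\subsection{History of Sidorenko's inequality and box products}

Sidorenko~\cite{Sid}, and in a related form Erd\H{o}s and Simonovits~\cite{ES}, conjectured that \eqref{eq:sid} holds for all bipartite graphs.
The forcing conjecture of Conlon, Fox, and Sudakov~\cite{CFS} predicted that those containing a cycle are also forcing.
Inequality \eqref{eq:sid} is known for weakly norming graphs, including hypercubes and reflection graphs~\cite{Hat,CL17}, for bipartite graphs with a vertex adjacent to the whole opposite side~\cite{CFS}, for several recursively defined classes~\cite{KLL,CKLL,Sze14}, and for suitable blow-ups of any bipartite graph~\cite{CL21}.
In September 2026, a preprint of OpenAI~\cite{OAI} gave a counterexample to both conjectures with $35$ vertices and $66$ edges.
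The Sidorenko graphs thus form a proper subclass of the bipartite graphs, and the Product Problem asks for a basic closure property of this class.
It is also open whether every Sidorenko graph with a cycle is forcing; see~\cite[Section~6]{Zhao}.

Kim, Lee, and Lee~\cite[Theorem~1.2]{KLL} initiated the study of box products in this context by proving that $T\bx H$ is Sidorenko for every tree $T$ and every Sidorenko graph $H$.
Conlon, Kim, Lee, and Lee~\cite[Theorem~1.4]{CKLL} proved the same with an even cycle in place of $T$.
Kiem, Parczyk, and Spiegel~\cite[Proposition~1.5]{KPS} extended this to triple products involving the hypercube $Q_n$.
They showed that $F\bx Q_n\bx H$ is forcing for Sidorenko graphs $F$ and $H$ with at least one edge, provided that $F$ is \emph{dominated} by $Q_{n+2}$, that is,
\[
    t(F,\Gamma)^{1/e_F}\le t(Q_{n+2},\Gamma)^{1/e_{Q_{n+2}}}\qquad\text{for every graph }\Gamma.
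\]
For a product of two graphs ($n=0$), this requires $F$ to be dominated by $C_4$.
That already fails for $F=K_{3,3}$, as the disjoint union of two large cliques shows.

The difficulty is the following.
Applying the Sidorenko property of $H$ in an auxiliary graph whose vertices are the homomorphisms from $G$ to $\Gamma$ gives
\begin{equation}\label{eq:naive}
    t(G\bx H,\Gamma)\cdot t(G,\Gamma)^{2e_H-v_H}\ge t(G\bx K_2,\Gamma)^{e_H}.
\end{equation}
To remove the second factor on the left, one needs an \emph{upper} bound on $t(G,\Gamma)$.
A domination hypothesis provides such a bound, but the Sidorenko property of $G$ does not.

\subsection{New Sidorenko and forcing graphs}

Our main result requires no upper bound of this kind.

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be Sidorenko graphs with at least one edge each.
Suppose that $G$ is regular or, more generally, that its average degree $2e_G/v_G$ is an integer.
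Then every graph $\Gamma$ satisfies
\begin{equation}\label{eq:main}
    t(G\bx H,\Gamma)\ge t(C_4,\Gamma)\cdot t(K_2,\Gamma)^{e_{G\bx H}-4}.
\end{equation}
In particular, $G\bx H$ is Sidorenko and forcing.
\end{theorem}

The last assertion follows from \eqref{eq:main} because $C_4$ is Sidorenko and forcing.
Indeed, if $t(K_2,\Gamma_n)\to p>0$ and $t(G\bx H,\Gamma_n)\to p^{e_{G\bx H}}$, then \eqref{eq:main} and $t(C_4,\Gamma_n)\ge t(K_2,\Gamma_n)^4$ give $t(C_4,\Gamma_n)\to p^4$.

Theorem~\ref{thm:main} shows that the regular Sidorenko graphs are closed under box products.
Its proof uses only inequality \eqref{eq:sid} for the two factors, so it applies however that inequality was established.
The even cycles of~\cite{CKLL} are the connected regular examples of degree two.

We also treat a class of factors whose average degree is unrestricted.
A bipartite graph is \emph{tree-arrangeable} if one side of some bipartition has an ordering $a_1,\dots,a_k$ such that for every $i\ge2$ there is a $j<i$ with
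\begin{equation}\label{eq:rip}
    N(a_i)\cap\big(N(a_1)\cup\dots\cup N(a_{i-1})\big)\subseteq N(a_j).
\end{equation}
Kim, Lee, and Lee introduced these graphs and proved that they are Sidorenko~\cite[Theorem~1.1]{KLL}.\footnote{Their definition uses a tree on $\{a_1,\dots,a_k\}$. A breadth-first ordering of that tree satisfies \eqref{eq:rip}, and conversely one obtains such a tree by joining each $a_i$ to the corresponding $a_j$.}
They include all trees, all complete bipartite graphs, and every bipartite graph in which some vertex is adjacent to the whole opposite side.

\begin{theorem}\label{thm:tree}
Let $G$ be tree-arrangeable and let $H$ be Sidorenko, each with at least one edge.
Then \eqref{eq:main} holds for every graph $\Gamma$, so $G\bx H$ is Sidorenko and forcing.
\end{theorem}

Together, the two theorems give a result for all pairs of Sidorenko graphs.
It removes the domination hypothesis from the triple-product theorem of~\cite{KPS}, with a different graph taking the place of the hypercube.

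\begin{theorem}\label{thm:triple}
For every Sidorenko graph $G$ with at least one edge, there is a connected spanning subgraph $J$ of $K_{2,2v_G-2}$, depending only on $v_G$ and $e_G$, such that $G\bx J\bx H$ is Sidorenko and forcing for every Sidorenko graph $H$ with at least one edge.
\end{theorem}

We do not know how to omit $J$ in general, so the Product Problem remains open for arbitrary pairs of irregular graphs.

The idea behind Theorem~\ref{thm:main} is to use \eqref{eq:naive} with $G$ replaced by a large \emph{random} regular bipartite graph of the same degree.
After taking expectations, each of the three terms is governed by an entropy maximization over a single random edge.
At that level, a four-cycle construction supplies the missing upper bound.
The graph $G$ enters only at the end, when its Sidorenko property shows that, per edge, it has at least as many homomorphisms as the random graph does on average.

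\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:transfer} establishes the transfer from homomorphism counts to entropy.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:irregular} proves Theorems~\ref{thm:tree} and~\ref{thm:triple}.
Section~\ref{sec:concluding} discusses the remaining case.

\section{The technical transfer theorem}\label{sec:transfer}

For a bipartite graph $F$ and a graph $\Gamma$ with at least one edge, let $R_F(\Gamma)$ be the graph whose vertices are the homomorphisms from $F$ to $\Gamma$, with $\phi$ adjacent to $\psi$ if $\phi(v)\psi(v)\in E_\Gamma$ for all $v\in V_F$.
This is the auxiliary graph of~\cite[Section~3]{KLL}, and it is the finite counterpart of the right adjoint of the box product in~\cite{KPS}.
It has no loops, and it has an edge because $F$ can be mapped to an edge of $\Gamma$ in two opposite ways.
Reading a map on $V_M\times V_F$ by rows or by columns gives, for bipartite $M$ and $F$,
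\begin{equation}\label{eq:adjoint}
    \hom(M,R_F(\Gamma))=\hom(M\bx F,\Gamma)=\hom(F,R_M(\Gamma)).
\end{equation}
We write $\Lambda\times\Lambda'$ for the tensor product, in which two pairs are adjacent if they are adjacent in both coordinates.
Then
\begin{equation}\label{eq:union}
    R_{K_1}(\Gamma)=\Gamma\qquad\text{and}\qquad R_{F\sqcup F'}(\Gamma)=R_F(\Gamma)\times R_{F'}(\Gamma).
\end{equation}

All random variables take finitely many values, $\HH$ denotes Shannon entropy, and logarithms are natural.
A \emph{random edge} of a graph $\Lambda$ is a random ordered pair $(X,Y)$ of adjacent vertices, with an arbitrary distribution.

\begin{definition}\label{def:bethe}
For $\alpha\in(0,1]$ and random variables $X$ and $Y$, put
\[
    h_\alpha(X,Y)=\HH(X,Y)-(1-\alpha)\big(\HH(X)+\HH(Y)\big).
\]
For a graph $\Lambda$ with at least one edge, let $\beta_\alpha(\Lambda)$ be the maximum of $h_\alpha(X,Y)$ over all random edges $(X,Y)$ of $\Lambda$.
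\end{definition}

The maximum exists by compactness.
For $\alpha=1/d$, it is the Bethe free energy per edge for $d$-regular bipartite graphs; see Csikv\'ari~\cite[Section~8]{Csi} for its relation to Sidorenko's inequality.
The following theorem says that every inequality between two homomorphism counts passes to this functional.

\begin{theorem}\label{thm:transfer}
Let $A$ and $B$ be bipartite graphs with $\hom(A,K)\ge\hom(B,K)$ for every graph $K$.
Then, for every integer $d\ge1$ and every graph $\Gamma$ with at least one edge,
\[
    \beta_{1/d}(R_A(\Gamma))\ge\beta_{1/d}(R_B(\Gamma)).
\]
\end{theorem}

We will apply this to disconnected graphs, for which we need $\beta_\alpha$ to be additive under tensor products.
This is a known tensorization property; see~\cite{GSV} for an approach through matrix norms and~\cite{LCCV} for the chain-rule argument used here.

\begin{lemma}\label{lem:additive}
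Let $\alpha\in(0,1]$, and let $\Lambda_1$ and $\Lambda_2$ be graphs with at least one edge.
Then $\beta_\alpha(\Lambda_1\times\Lambda_2)=\beta_\alpha(\Lambda_1)+\beta_\alpha(\Lambda_2)$.
\end{lemma}

\begin{proof}
Independent maximizers show that the left side is at least the right side.
Conversely, let $\big((X_1,X_2),(Y_1,Y_2)\big)$ be a random edge of $\Lambda_1\times\Lambda_2$, and put $Z=(X_1,Y_1)$.
By the chain rule, and since conditioning does not increase entropy,
\begin{align*}
    \HH(X_1,X_2,Y_1,Y_2)&=\HH(X_1,Y_1)+\HH(X_2,Y_2\mid Z),\\
    \HH(X_1,X_2)&\ge\HH(X_1)+\HH(X_2\mid Z),\\
    \HH(Y_1,Y_2)&\ge\HH(Y_1)+\HH(Y_2\mid Z).
\end{align*}
As $1-\alpha\ge0$, the value of $h_\alpha$ on this random edge is at most
\[
    h_\alpha(X_1,Y_1)+\Big[\HH(X_2,Y_2\mid Z)-(1-\alpha)\big(\HH(X_2\mid Z)+\HH(Y_2\mid Z)\big)\Big].
\]
The first term is at most $\beta_\alpha(\Lambda_1)$.
Conditioned on any value of $Z$, the pair $(X_2,Y_2)$ is a random edge of $\Lambda_2$, so the bracket is at most $\beta_\alpha(\Lambda_2)$.
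\end{proof}

We call a bipartite graph $F$ without isolated vertices \emph{$\alpha$-Sidorenko} if every graph $\Gamma$ with at least one edge satisfies
\begin{equation}\label{eq:alpha}
    \beta_\alpha(R_F(\Gamma))\ge e_F\,\beta_\alpha(R_{K_2}(\Gamma))-(2e_F-v_F)\,\beta_\alpha(\Gamma).
\end{equation}

\begin{corollary}\label{cor:alpha}
A Sidorenko graph $F$ without isolated vertices is $(1/d)$-Sidorenko for every integer $d\ge1$.
\end{corollary}

\begin{proof}
In terms of counts, the Sidorenko property states that
\begin{equation}\label{eq:count}
    \hom(F,K)\cdot v_K^{\,2e_F-v_F}\ge\hom(K_2,K)^{e_F}\qquad\text{for every graph }K.
\end{equation}
Hence Theorem~\ref{thm:transfer} applies when $A$ consists of $F$ and $2e_F-v_F\ge0$ isolated vertices, and $B$ is a matching with $e_F$ edges.
Expanding both sides of its conclusion with \eqref{eq:union} and Lemma~\ref{lem:additive} gives \eqref{eq:alpha}.
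\end{proof}

To prove Theorem~\ref{thm:transfer}, we use the method of types~\cite[Section~11.1]{CT}.
An \emph{$n$-type} on a finite set $\Omega$ is a probability distribution whose values are multiples of $1/n$.
For an $n$-type $\mu$, let $T_\mu\subseteq\Omega^n$ be the set of sequences with empirical distribution $\mu$.
There are at most $(n+1)^{|\Omega|}$ such types, and
\begin{equation}\label{eq:types}
    (n+1)^{-|\Omega|}\exp\big(n\HH(\mu)\big)\le|T_\mu|\le\exp\big(n\HH(\mu)\big).
\end{equation}
Every distribution on $\Omega$ is a limit of $n$-types as $n\to\infty$.
We identify a sequence of ordered pairs with the corresponding pair of sequences.

Fix $d$, and let $M_n$ be the union of $d$ independent uniformly random perfect matchings between two disjoint copies of $\{1,\dots,n\}$.
We merge parallel edges, which does not affect the homomorphisms of $M_n$.
The following first-moment calculation is standard; compare~\cite[Section~2]{GSV}.

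\begin{lemma}\label{lem:moment}
For every graph $\Lambda$ with at least one edge,
\[
    \lim_{n\to\infty}\frac1{dn}\log\EE\hom(M_n,\Lambda)=\beta_{1/d}(\Lambda).
\]
\end{lemma}

\begin{proof}
A map from the vertices of $M_n$ to $V_\Lambda$ is a pair of sequences $x\in T_\mu$ and $y\in T_\nu$, for some $n$-types $\mu$ and $\nu$ on $V_\Lambda$.
Let $\mathcal T(\mu,\nu)$ be the set of $n$-types on the ordered edges of $\Lambda$ with marginals $\mu$ and $\nu$.
For $\tau\in\mathcal T(\mu,\nu)$, symmetry shows that exactly $|T_\tau|/|T_\mu|$ sequences $y'\in T_\nu$ satisfy $(x,y')\in T_\tau$.
A uniformly random permutation of $y$ is uniform on $T_\nu$, and the $d$ matchings are independent.
Therefore
\[
    \EE\hom(M_n,\Lambda)=\sum_{\mu,\nu}|T_\mu||T_\nu|\Bigg(\sum_{\tau\in\mathcal T(\mu,\nu)}\frac{|T_\tau|}{|T_\mu||T_\nu|}\Bigg)^{d}.
\]
Both sums have polynomially many terms.
By \eqref{eq:types}, the logarithm of this expression is
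\[
    n\max_{\tau}\Big(d\,\HH(\tau)-(d-1)\big(\HH(\mu)+\HH(\nu)\big)\Big)+O(\log n),
\]
where $\tau$ ranges over the $n$-types on the ordered edges of $\Lambda$, and $\mu$ and $\nu$ are its marginals.
Divide by $dn$ and use the continuity of entropy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
For every outcome of $M_n$, apply the hypothesis with $K=R_{M_n}(\Gamma)$.
By \eqref{eq:adjoint},
\[
    \hom(M_n,R_A(\Gamma))=\hom(A,R_{M_n}(\Gamma))\ge\hom(B,R_{M_n}(\Gamma))=\hom(M_n,R_B(\Gamma)).
\]
Take expectations and apply Lemma~\ref{lem:moment} to the two fixed graphs $R_A(\Gamma)$ and $R_B(\Gamma)$.
\end{proof}

\section[Proof of the main theorem]{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The next proposition converts \eqref{eq:alpha} back into an inequality between densities.
It does not require $1/\alpha$ to be an integer, and we use it again in Section~\ref{sec:irregular}.

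\begin{proposition}\label{prop:reduction}
Let $G$ be a Sidorenko graph with average degree $1/\alpha\ge1$, and let $F$ be $\alpha$-Sidorenko.
Then every graph $\Gamma$ with $p=t(K_2,\Gamma)>0$ satisfies
\[
    \frac{t(G\bx F,\Gamma)}{p^{e_{G\bx F}}}\ge\left(\frac{t(C_4,\Gamma)}{p^4}\right)^{e_Gv_F/2}\ge\frac{t(C_4,\Gamma)}{p^4}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma$ has no edges, there is nothing to prove.
Let $d\ge1$ be the average degree of $G$, and let $H^\circ$ be obtained from $H$ by deleting its isolated vertices.
Then $H^\circ$ is Sidorenko, so it is $(1/d)$-Sidorenko by Corollary~\ref{cor:alpha}.
Proposition~\ref{prop:reduction} gives \eqref{eq:main} for $G\bx H^\circ$.
Each isolated vertex of $H$ adds a disjoint copy of $G$ to the product.
Multiplying by \eqref{eq:sid} once for each such copy gives \eqref{eq:main} for $G\bx H$.
\end{proof}

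The proposition rests on two lemmas.
The first is a form of Szegedy's entropy characterization of the Sidorenko property~\cite{Sze15}; see also~\cite[Section~3]{Zhao}.
We include a proof.

\begin{lemma}\label{lem:entropy}
Let $G$ be a Sidorenko graph with average degree $1/\alpha\ge1$.
Then every graph $\Lambda$ with at least one edge satisfies $\log\hom(G,\Lambda)\ge e_G\,\beta_\alpha(\Lambda)$.
\end{lemma}

\begin{proof}
Let $\tau$ be an $n$-type on the ordered edges of $\Lambda$, with marginals $\mu$ and $\nu$.
Let $K$ be the subgraph of the $2n$-th tensor power of $\Lambda$ induced on $(T_\mu\times T_\nu)\cup(T_\nu\times T_\mu)$.
Then $v_K\le2|T_\mu||T_\nu|$.
Any two elements $(x,y)$ and $(x',y')$ of $T_\tau$ give adjacent vertices $(x,y')$ and $(y,x')$ of $K$, so $\hom(K_2,K)\ge|T_\tau|^2$.
Since $2e_G-v_G=2(1-\alpha)e_G\ge0$, inequality \eqref{eq:count} for $G$ gives
\[
    \hom(G,\Lambda)^{2n}\ge\hom(G,K)\ge\frac{|T_\tau|^{2e_G}}{\big(2|T_\mu||T_\nu|\big)^{2(1-\alpha)e_G}}.
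\]
By \eqref{eq:types},
\[
    \log\hom(G,\Lambda)\ge e_G\Big(\HH(\tau)-(1-\alpha)\big(\HH(\mu)+\HH(\nu)\big)\Big)-O\Big(\frac{\log n}{n}\Big),
\]
with an implied constant that depends only on $G$ and $\Lambda$.
Let $n\to\infty$, with $\tau$ tending to a maximizer in Definition~\ref{def:bethe}.
\end{proof}

The second lemma provides the upper bound that was missing in \eqref{eq:naive}.
Fix $\alpha\in(0,1]$ and a graph $\Gamma$ with $N$ vertices and $p=t(K_2,\Gamma)>0$.
For a bipartite graph $F$, define the normalized value
\begin{equation}\label{eq:b}
    b(F)=\beta_\alpha(R_F(\Gamma))-v_F\log p-2\alpha\log\big(N^{v_F}p^{e_F}\big).
\end{equation}

\begin{lemma}\label{lem:square}
We have $b(K_2)\ge2b(K_1)$ and $b(K_2)\ge\log\big(t(C_4,\Gamma)/p^4\big)$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a random edge of $\Gamma$ attaining $\beta_\alpha(\Gamma)$.
Put $S=\HH(X)+\HH(Y)$ and $I=S-\HH(X,Y)$, so that $\beta_\alpha(\Gamma)=\alpha S-I$.
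Comparison with a uniformly random ordered edge gives
\[
    \alpha S-I\ge\log(N^2p)-2(1-\alpha)\log N=2\alpha\log N+\log p.
\]
Since $S\le2\log N$, it follows that
\begin{equation}\label{eq:I}
    I\le-\log p.
\end{equation}

We now extend $(X,Y)$ to a four-cycle.
Let $X'$ be a conditionally independent copy of $X$ given $Y$, and then let $Y'$ be a conditionally independent copy of $Y$ given $(X,X')$.
The four pairs $(X,Y)$, $(X',Y)$, $(X,Y')$, and $(X',Y')$ have the same distribution, and
\begin{align*}
    \HH(X,Y,X',Y')&=2\HH(X,X',Y)-\HH(X,X')\\
    &\ge2\big(2\HH(X,Y)-\HH(Y)\big)-2\HH(X)=2S-4I.
\end{align*}
The pairs $U=(X,Y)$ and $V=(Y',X')$ are vertices of $R_{K_2}(\Gamma)$.
They are adjacent, because $XY'$ and $YX'$ are edges of $\Gamma$.
As $\HH(U)=\HH(V)=S-I$, we obtain
\begin{align*}
    \beta_\alpha(R_{K_2}(\Gamma))\ge h_\alpha(U,V)&\ge2S-4I-2(1-\alpha)(S-I)\\
    &=2\beta_\alpha(\Gamma)-2\alpha I\ge2\beta_\alpha(\Gamma)+2\alpha\log p,
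\end{align*}
where the last step is \eqref{eq:I}.
By \eqref{eq:b}, this is the inequality $b(K_2)\ge2b(K_1)$.

For the second inequality, note that $R_{K_2}(\Gamma)$ has $N^2p$ vertices and, by \eqref{eq:adjoint}, exactly $N^4t(C_4,\Gamma)$ ordered edges.
A uniformly random ordered edge therefore shows that
\begin{align*}
    \beta_\alpha(R_{K_2}(\Gamma))&\ge\log\big(N^4t(C_4,\Gamma)\big)-2(1-\alpha)\log(N^2p)\\
    &=\log\big(t(C_4,\Gamma)/p^4\big)+2\log p+2\alpha\log(N^2p).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
The quantity subtracted in \eqref{eq:b} is linear in $(v_F,e_F)$, and
\[
    (v_F,e_F)=e_F\,(2,1)-(2e_F-v_F)\,(1,0).
\]
Hence \eqref{eq:alpha} is equivalent to $b(F)\ge e_F\,b(K_2)-(2e_F-v_F)\,b(K_1)$.
As $F$ has no isolated vertices, $2e_F-v_F\ge0$, and Lemma~\ref{lem:square} yields
\[
    b(F)\ge\Big(e_F-\frac{2e_F-v_F}{2}\Big)b(K_2)=\frac{v_F}{2}\,b(K_2)\ge\frac{v_F}{2}\log\frac{t(C_4,\Gamma)}{p^4}.
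\]
On the other hand, \eqref{eq:adjoint}, Lemma~\ref{lem:entropy}, and the identity $2\alpha e_G=v_G$ give
\[
    \log\hom(G\bx F,\Gamma)\ge e_G\,\beta_\alpha(R_F(\Gamma))=e_G\,b(F)+v_Gv_F\log N+(e_Gv_F+v_Ge_F)\log p.
\]
Combining these two bounds proves the first inequality of the proposition.
The second holds because $t(C_4,\Gamma)\ge p^4$ and $e_Gv_F\ge2$.
\end{proof}

\section{Irregular factors}\label{sec:irregular}

For tree-arrangeable graphs, we can verify \eqref{eq:alpha} directly for every $\alpha$.
We glue stars by conditionally independent couplings, as in the entropy proofs of~\cite{Sze14,CKLL}.
The functional $h_\alpha$ is not an entropy, but it has the two properties that this construction needs, namely \eqref{eq:sub} and \eqref{eq:glue} below.

\begin{proposition}\label{prop:tree}
A tree-arrangeable graph $F$ without isolated vertices is $\alpha$-Sidorenko for every $\alpha\in(0,1]$.
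\end{proposition}

\begin{proof}
Fix $\Gamma$, and put $z_1=\beta_\alpha(\Gamma)$ and $z_2=\beta_\alpha(R_{K_2}(\Gamma))$.
A random edge of $R_F(\Gamma)$ is the same as a family of random edges $\xi_v=(X_v,Y_v)$ of $\Gamma$, indexed by $v\in V_F$, such that $X_uX_v$ and $Y_uY_v$ are edges of $\Gamma$ whenever $uv\in E_F$.
For a set $U$ of indices, write $\xi_U$, $X_U$, and $Y_U$ for the corresponding tuples, and put $h(U)=h_\alpha(X_U,Y_U)$, with $h(\emptyset)=0$.

For nonempty $U$, the pair $(X_U,Y_U)$ is a random edge of the $|U|$-th tensor power of $\Gamma$.
Lemma~\ref{lem:additive} therefore gives
\begin{equation}\label{eq:sub}
    h(U)\le|U|\,z_1.
\end{equation}
Moreover, if $\xi_U$ and $\xi_{U'}$ are conditionally independent given $\xi_{U\cap U'}$, then
\begin{equation}\label{eq:glue}
    h(U\cup U')\ge h(U)+h(U')-h(U\cap U').
\end{equation}
Indeed, conditional independence gives $\HH(\xi_{U\cup U'})=\HH(\xi_U)+\HH(\xi_{U'})-\HH(\xi_{U\cap U'})$.
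Submodularity gives $\HH(X_{U\cup U'})\le\HH(X_U)+\HH(X_{U'})-\HH(X_{U\cap U'})$, and likewise for $Y$.
These last two entropies appear in $h$ with the coefficient $-(1-\alpha)\le0$.

Let $(\eta_0,\eta_1)$ be a family as above for the graph $K_2$ that attains $z_2$, and let $a_1,\dots,a_k$ be an ordering as in \eqref{eq:rip}.
Write $d_i=|N(a_i)|\ge1$ and $W_i=\{a_i\}\cup N(a_i)$.
Define the \emph{star distribution} on $W_i$ as follows.
First sample $\xi_{a_i}$ with the law of $\eta_0$.
Then sample the $\xi_v$ with $v\in N(a_i)$ independently from the conditional law of $\eta_1$ given $\eta_0=\xi_{a_i}$.
Adding the leaves one at a time and using \eqref{eq:glue} and \eqref{eq:sub}, we see that this distribution satisfies
\begin{equation}\label{eq:star}
    h(W_i)\ge d_iz_2-(d_i-1)z_1.
\end{equation}

Let $U_i=W_1\cup\dots\cup W_i$.
We construct $\xi_{U_i}$ inductively so that $\xi_{W_\ell}$ has the star distribution for every $\ell\le i$, starting with the star distribution on $U_1=W_1$.
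For $i\ge2$, put $S_i=W_i\cap U_{i-1}$.
By \eqref{eq:rip}, we have $S_i\subseteq N(a_i)\cap N(a_j)$ for some $j<i$.
The star distributions on $W_i$ and $W_j$ have the same marginal on $S_i$, since both generate their leaves by the same rule.
We may thus sample $\xi_{W_i}$ from its star distribution conditioned on the existing value of $\xi_{S_i}$, conditionally independently of $\xi_{U_{i-1}}$.
By \eqref{eq:glue} and \eqref{eq:sub},
\begin{equation}\label{eq:step}
    h(U_i)\ge h(U_{i-1})+h(W_i)-|S_i|\,z_1.
\end{equation}

Since $U_k=V_F$ and every edge of $F$ lies in some $W_i$, the resulting family is a random edge of $R_F(\Gamma)$.
We have $\sum_id_i=e_F$ and $\sum_{i\ge2}|S_i|=\sum_i|W_i|-v_F=e_F+k-v_F$.
Summing \eqref{eq:star} and \eqref{eq:step} gives
\[
    \beta_\alpha(R_F(\Gamma))\ge h(V_F)\ge e_Fz_2-(e_F-k)z_1-(e_F+k-v_F)z_1=e_Fz_2-(2e_F-v_F)z_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
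We may assume that $\Gamma$ has an edge.
Delete the isolated vertices of $G$ and $H$ to obtain a tree-arrangeable graph $G^\circ$ and a Sidorenko graph $H^\circ$.
Let $1/\alpha\ge1$ be the average degree of $H^\circ$.
By Proposition~\ref{prop:tree}, the graph $G^\circ$ is $\alpha$-Sidorenko.
Proposition~\ref{prop:reduction}, with $H^\circ$ in the role of $G$ and $G^\circ$ in the role of $F$, gives \eqref{eq:main} for $G^\circ\bx H^\circ$.
The graph $G\bx H$ is the disjoint union of this product with copies of $G^\circ$, $H^\circ$, and $K_1$.
All of these are Sidorenko, so \eqref{eq:main} holds for $G\bx H$ as well.
\end{proof}

Average degrees add under box products.
A tree-arrangeable factor can therefore be used to make the average degree an integer.

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
Write $v=v_G\ge2$, and choose $j\in\{1,\dots,v\}$ with $j\equiv2-2e_G\pmod v$.
Let $J$ be the bipartite graph with one side $\{a_1,a_2\}$ and $2v-2$ vertices on the other side, in which $a_1$ is adjacent to all of these vertices and $a_2$ is adjacent to $j$ of them.
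This is possible because $j\le v\le2v-2$.
The graph $J$ is connected and tree-arrangeable, so $G\bx J$ is Sidorenko by Theorem~\ref{thm:tree}.
Its average degree is
\[
    \frac{2e_G}{v}+\frac{2e_J}{2v}=\frac{2e_G+2v-2+j}{v},
\]
which is an integer by the choice of $j$.
Now apply Theorem~\ref{thm:main} to $G\bx J$ and $H$.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

By Proposition~\ref{prop:reduction}, the Product Problem would have a positive answer in full if every Sidorenko graph without isolated vertices were $\alpha$-Sidorenko for every rational $\alpha\in(0,1]$.
Our proof needs $1/\alpha$ to be an integer only in Lemma~\ref{lem:moment}.
In a random graph with several different degrees, a homomorphism can use a different distribution on each degree class, so the first moment need not be given by $\beta_\alpha$.

Theorem~\ref{thm:main} does restrict any possible counterexample.
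Let $G$ and $H$ be Sidorenko graphs with at least one edge each, and suppose that the average degree $d$ of $G$ is not an integer.
Choose positive integers $r$ and $s$ with $2s/(r+2s)=\lceil d\rceil-d$.
The disjoint union of $r$ copies of $G$ and $s$ copies of $G\bx K_2$ is Sidorenko and has average degree $\lceil d\rceil$.
Its product with $H$ is therefore Sidorenko, which means that
\[
    t(G\bx H,\Gamma)^r\cdot t(G\bx H\bx K_2,\Gamma)^s\ge t(K_2,\Gamma)^{r\,e_{G\bx H}+s\,e_{G\bx H\bx K_2}}
\]
for every graph $\Gamma$.
In particular, no host violates Sidorenko's inequality for both $G\bx H$ and $G\bx H\bx K_2$.

Finally, suitable blow-ups turn every bipartite graph into a Sidorenko graph~\cite{CL21}.
We do not know whether box products can do the same: given a bipartite graph $H$, is $K_{m,m}\bx H$ Sidorenko for all sufficiently large $m$?

\end{document}
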